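\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\LARGE\bf A Radiative $T'$ Model with the Full CKM Matrix\\[2mm] and Sharp Bounds on the Cabibbo Angle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A renormalizable model is presented in which the binary tetrahedral group $T'$ forbids the masses of the first two quark generations, and one loop of vector-like dark quarks and a single real dark scalar restores them. The symmetry is broken by completely arbitrary dark quark mass matrices. At leading order the model reproduces all six quark masses and all four CKM parameters. The lightness of the first generation and the smallness of the Cabibbo angle are shown to follow from the dark spectrum alone. If $\kappa$ is the ratio of the largest to the smallest dark quark mass, then for every choice of soft terms
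\[
\frac{m_u}{m_c},\ \frac{m_d}{m_s}\le\tanh\frac{\ln^2\kappa}{12+8\kappa^{-2}},\qquad
|V_{us}|\le\tanh\frac{\ln^2\kappa}{4+\kappa^{-2}} ,
\]
independently of the couplings. These bounds are asymptotically sharp as $\kappa\to1$, and the optimal bounds for any given spectrum are found in closed form. The measured $|V_{us}|$ requires $\kappa>2.6$. Although the soft terms are anarchic, the dark loops generate no dimension-six meson mixing and no light quark electric dipole moments at leading order.
\end{abstract}

\section{Introduction}

The Standard Model (SM) accounts for neither dark matter (DM) nor the pattern of fermion masses and mixing. Scotogenic models relate the two by generating small masses through loops of dark particles. The idea was first applied to neutrinos~\cite{scoto} and later to quarks and charged leptons~\cite{Ma13}, and with a softly broken $A_4$ symmetry it yields cobimaximal lepton mixing~\cite{MaCobi}. The double cover $T'$ of $A_4$ has doublet representations, which suit the two light quark generations~\cite{Tprime}.

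Natale~\cite{Natale} combined these ideas in a $T'$ model where dark vector-like quarks generate the light quark masses at one loop. Their mass matrices are assumed to preserve a $Z_4$ subgroup, and the Cabibbo angle is obtained for particular values of the soft terms. The rest of the Cabibbo--Kobayashi--Maskawa (CKM) matrix is left to a sketched two-loop extension. The down-type mass matrix given there also has a vanishing column, so that $m_d=0$ at one loop.

Later dark sector models accommodate more of the data. Ref.~\cite{Gabrielli} fits the CKM matrix with two- and three-loop diagrams. Most recently, Ma~\cite{Ma26} obtained flavor alignment and mass hierarchy from dark quarks and five dark flavons, using $S_3$ and a Froggatt--Nielsen charge. There the Cabibbo angle and the first generation masses are small because selected soft terms are taken to be small. Models with gauge boson loops can explain the mass hierarchy, but flavor violation places their mediators at hundreds of TeV or above~\cite{MP}.

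The closest precedent for the mechanism used here is supersymmetric. Building on Ref.~\cite{ACH}, Altmannshofer, Frugiuele and Harnik~\cite{AFH} observed that a loop with anarchic sfermion masses and a rank-one Higgs coupling has an integrand of rank one, so that its integral is nearly of rank one. They found hierarchical masses and mixings using mass insertions and numerical scans, with superpartners at the PeV scale because of kaon mixing. That mechanism, and its behavior at small mass splitting, are not claimed as new. A realistic spectrum needs large splittings, however. There the insertion expansion does not apply, and a scan shows only what is typical.

In this paper the mechanism is built into a $T'$ scotogenic model and solved for arbitrary splittings. The model gives four nonzero light quark masses and the complete CKM matrix at one loop, with no flavon, no new gauge group and no residual symmetry. The main results are upper bounds on $m_u/m_c$, $m_d/m_s$ and $|V_{us}|$ that hold for \emph{all} soft terms and depend only on physical masses. They are optimal for each spectrum, and they also apply to the gluino loop of Ref.~\cite{AFH}. Bounds of this kind do not appear to have been derived before in a radiative model. The Cabibbo angle is thereby bounded, but its precise value is still fitted.

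\section{The Model}

The quark sector is listed in Table~\ref{tab:fields}. The dark quarks $\Psi,\mathcal U,\mathcal D$ are vector-like, so no gauge anomaly arises. Their gauge charges are those used in Ref.~\cite{Ma26}. The dark $Z_2$ is exact, while $T'$ and a second $Z_2$ are softly broken. As in Ref.~\cite{Natale}, the light $Q_L$, $u_R$ and $d_R$ belong to the three inequivalent doublets of $T'$. The index $3$ always labels the $T'$ singlet.

\begin{table}[h]
\centering
\caption{Particle content of the quark sector. The scalar $S$ is real.}
\label{tab:fields}
\begin{tabular}{|c|c|c|c|c|}
\hline
Particles & $SU(3)_C\times SU(2)_L\times U(1)_Y$ & $T'$ & dark $Z_2$ & $Z_2$\\
\hline\hline
$Q_L$ & $(3,2,1/6)$ & $2_0\oplus1_0$ & $+$ & $+$\\
$u_R$ & $(3,1,2/3)$ & $2_2\oplus1_0$ & $+$ & $+$\\
$d_R$ & $(3,1,-1/3)$ & $2_1\oplus1_0$ & $+$ & $+$\\
$\Phi$ & $(1,2,1/2)$ & $1_0$ & $+$ & $+$\\
\hline
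$\Psi_L,\ \Psi_R$ & $(3,2,1/6)$ & $2_0\oplus1_0$ & $-$ & $-,\ +$\\
$\mathcal U_{L,R}$ & $(3,1,2/3)$ & $2_2\oplus1_0$ & $-$ & $+$\\
$\mathcal D_{L,R}$ & $(3,1,-1/3)$ & $2_1\oplus1_0$ & $-$ & $+$\\
$S$ & $(1,1,0)$ & $1_0$ & $-$ & $+$\\
\hline
\end{tabular}
\end{table}

Both scalars are $T'$ singlets, so a Yukawa coupling can only join fermions in the same representation. The most general Yukawa and soft terms are therefore
\begin{align}
-\mathcal L={}&y_t\,\overline Q_{3L}\widetilde\Phi\, t_R+y_b\,\overline Q_{3L}\Phi\, b_R
+h_u\,\overline\Psi_{3R}\widetilde\Phi\,\mathcal U_{3L}+h_d\,\overline\Psi_{3R}\Phi\,\mathcal D_{3L}\nonumber\\
&+S\left(\overline Q_LF\Psi_R+\overline{\mathcal U}_LG_uu_R+\overline{\mathcal D}_LG_dd_R\right)\nonumber\\
&+\overline\Psi_LM_\Psi\Psi_R+\overline{\mathcal U}_LM_u\,\mathcal U_R+\overline{\mathcal D}_LM_d\,\mathcal D_R+{\rm H.c.},
\label{eq:lag}
\end{align}
where
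\[
F={\rm diag}(f,f,f_3),\qquad G_u={\rm diag}(g_u,g_u,g_t),\qquad G_d={\rm diag}(g_d,g_d,g_b).
\]
All couplings may be complex, and $M_\Psi,M_u,M_d$ are arbitrary nonsingular complex $3\times3$ matrices. The scalar potential is that of the SM plus a real singlet of mass $m_S$, with $\langle S\rangle=0$. The lightest dark quark mass is denoted by $M$ and is taken to be far above $v=174$ GeV.

\subsection{Lepton Masses}

The lepton sector of Refs.~\cite{MaCobi,Natale} can be added unchanged, with its own dark symmetries, under which the fields of Table~\ref{tab:fields} are neutral. The lepton sector is in turn even under the dark $Z_2$ above. The two sectors then meet only through gauge bosons and $T'$-singlet scalars. All dimension-four terms are thus invariant under \emph{separate} $T'$ transformations of quarks and leptons. The quark soft terms cannot induce $T'$ breaking among the leptons at any order, and the derivation of cobimaximal mixing in Ref.~\cite{MaCobi} is unaffected.

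\subsection{Quark Masses}

Define $L=M_\Psi^\dagger M_\Psi$ and $R_q=M_qM_q^\dagger$ for $q=u,d$. Their eigenvalues, $\lambda_1\le\lambda_2\le\lambda_3$ and $\rho_1\le\rho_2\le\rho_3$, are the squared dark quark masses. The label $q$ is dropped where no confusion can arise.

The Yukawa matrix $Y_q$ receives a vertex correction in which $S$ is exchanged and $\Phi$ attaches through $h_q$. The two fermion propagators are $i\gamma\!\cdot\! k\,(k^2-L)^{-1}$ and $i\gamma\!\cdot\! k\,(k^2-R_q)^{-1}$. With $s$ the squared Euclidean momentum,
\begin{equation}
(\delta Y_q)_{ij}=-\frac{h_qF_{ii}(G_q)_{jj}}{16\pi^2}\int_0^\infty\! ds\,w(s)\,
\big[(s+L)^{-1}\big]_{i3}\big[(s+R_q)^{-1}\big]_{3j},\qquad w(s)=\frac{s^2}{s+m_S^2}.
\label{eq:loop}
\end{equation}
Only the $33$ entry diverges, and it renormalizes $y_t$ or $y_b$. Wave function corrections multiply the tree-level matrix, so at one loop they affect only the third row and column.

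Throughout, \emph{leading order} means the first nonvanishing order in the loop expansion, with the loop entries small compared to $y_t$ and $y_b$. At this order the light masses and the Cabibbo angle come from the upper $2\times2$ block of Eq.~\eqref{eq:loop}.

The first two lines of Eq.~\eqref{eq:lag} are invariant under independent $U(2)$ rotations of the doublets in $(Q_L,\Psi_R)$, $(u_R,\mathcal U_L)$ and $(d_R,\mathcal D_L)$. Without loss of generality,
\begin{equation}
L=\begin{pmatrix}l_1&0&-b_1\\0&l_2&-b_2\\-b_1&-b_2&L_{33}\end{pmatrix},\qquad
R_q=\begin{pmatrix}r_1&0&-c_1\\0&r_2&-c_2\\-c_1&-c_2&R_{33}\end{pmatrix},
\end{equation}
with $b_i,c_i\ge0$. The cases $b_1=b_2=0$ and $c_1=c_2=0$ leave light quarks massless and are excluded. By Cauchy interlacing one may order $\lambda_1\le l_1\le\lambda_2\le l_2\le\lambda_3$, and likewise for $r_i$ and $\rho_a$. Evaluating $P_L(s)=\det(s+L)$ at $s=-l_i$ gives
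\begin{equation}
b_1^2=\frac{(l_1-\lambda_1)(\lambda_2-l_1)(\lambda_3-l_1)}{l_2-l_1},\qquad
b_2^2=\frac{(l_2-\lambda_1)(l_2-\lambda_2)(\lambda_3-l_2)}{l_2-l_1}.
\label{eq:b}
\end{equation}
Conversely, every interlacing pair $l_1<l_2$ defines a matrix with the given spectrum, with $L_{33}$ fixed by the trace. The same holds for $R_q$, with $P_R(s)=\det(s+R_q)$.

Write $\bar1=2$ and $\bar2=1$. Cramer's rule gives $[(s+L)^{-1}]_{i3}=b_i(s+l_{\bar\imath})/P_L(s)$. The loop is then described by the moments of a positive measure,
\begin{equation}
d\nu=\frac{w(s)\,ds}{P_L(s)P_R(s)},\qquad I_k=\int s^k\,d\nu,\qquad
p=\frac{I_1}{I_0},\qquad \sigma^2=\frac{I_2}{I_0}-p^2>0 ,
\label{eq:moments}
\end{equation}
which depends \emph{only on the physical masses}. The light block of $Y_q$ is $-fg_qh_qN_q/16\pi^2$, where
\begin{equation}
(N_q)_{ij}=I_0\,b_ic_j\,K(l_{\bar\imath},r_{\bar\jmath}),\qquad
K(l,r)=\frac1{I_0}\int(s+l)(s+r)\,d\nu=(p+l)(p+r)+\sigma^2 .
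\label{eq:N}
\end{equation}
Its determinant is
\begin{equation}
\det N_q=I_0^2\,\sigma^2\,b_1b_2c_1c_2\,(l_2-l_1)(r_2-r_1),
\label{eq:det}
\end{equation}
so all four light quarks are massive for generic soft terms. The couplings appear only as an overall factor. They cancel in the ratios $x_u=m_u/m_c$ and $x_d=m_d/m_s$ and in the Cabibbo angle $\theta_C$, where $|V_{us}|=\sin\theta_C$ at leading order.

\subsection{Optimal Bounds for a Given Spectrum}

For each sector define
\begin{equation}
\chi_q=\frac{K(\lambda_1,\rho_1)K(\lambda_3,\rho_3)}{K(\lambda_1,\rho_3)K(\lambda_3,\rho_1)},\qquad
\tau_q^-=p+\frac{\sigma^2}{p+\rho_3},\qquad \tau_q^+=p+\frac{\sigma^2}{p+\rho_1},
\end{equation}
and let
\begin{equation}
\xi(\tau,\tau')=\frac{(\lambda_3+\tau)(\lambda_1+\tau')}{(\lambda_1+\tau)(\lambda_3+\tau')},\qquad
\Xi=\max\big\{\xi(\tau_d^-,\tau_u^+),\ \xi(\tau_u^-,\tau_d^+)\big\}.
\end{equation}
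All of these are functions of the physical masses alone.

\medskip\noindent{\bf Result 1.} {\it At leading order, for all soft terms with a given spectrum,}
\begin{equation}
x_q\le\tanh\!\big(\tfrac14\ln\chi_q\big),\qquad \sin\theta_C\le\tanh\!\big(\tfrac12\ln\Xi\big).
\label{eq:R1}
\end{equation}
{\it If the three masses in each of $\Psi,\mathcal U,\mathcal D$ are distinct, each bound is the exact supremum.}

\medskip\noindent\emph{Mass ratios.} Since $\partial_l\partial_r\ln K=\sigma^2/K^2>0$, interlacing implies
\begin{equation}
0\le\ln\frac{K(l_1,r_1)K(l_2,r_2)}{K(l_1,r_2)K(l_2,r_1)}
=\int_{l_1}^{l_2}\!dl\int_{r_1}^{r_2}\!dr\,\frac{\sigma^2}{K^2}\le\ln\chi_q .
\end{equation}
By Eq.~\eqref{eq:N}, the argument of the logarithm is $N_{11}N_{22}/N_{12}N_{21}$. (If an entry of $N$ vanishes, then $x_q=0$.) The ratio $x$ of the singular values therefore obeys
\begin{equation}
\frac{2x}{1+x^2}=\frac{2|\det N|}{\sum_{ij}N_{ij}^2}
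\le\frac{N_{11}N_{22}-N_{12}N_{21}}{N_{11}N_{22}+N_{12}N_{21}}\le\tanh\!\big(\tfrac12\ln\chi_q\big).
\label{eq:hopf}
\end{equation}
The left side equals $\tanh(2\,{\rm artanh}\,x)$, which proves the first bound. This step is a $2\times2$ form of the Birkhoff--Hopf inequality~\cite{Hopf}.

\medskip\noindent\emph{Cabibbo angle.} The entries of $N$ are nonnegative, so its leading right singular vector $z$ can be taken nonnegative. The left-handed $c$ or $s$ quark points along $Nz$. Since $K$ is linear in $r$,
\[
(Nz)_i\propto b_iK(l_{\bar\imath},\bar r),\qquad
\bar r=\frac{\sum_jc_jz_jr_{\bar\jmath}}{\sum_jc_jz_j}\in[\rho_1,\rho_3].
\]
Writing this direction as $(\sin\theta_q,\cos\theta_q)$ gives
\begin{equation}
\tan\theta_q=\frac{b_1}{b_2}\,\frac{l_2+\tau_q}{l_1+\tau_q},\qquad
\tau_q=p+\frac{\sigma^2}{p+\bar r}\in[\tau_q^-,\tau_q^+].
\label{eq:theta}
\end{equation}
This is the origin of the alignment. The parameters $b_i$ and $l_i$ are common to both sectors, which differ only through the single number $\tau_q$.

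If $b_1b_2=0$, then $\theta_C=|\theta_d-\theta_u|$ vanishes. Otherwise,
\begin{equation}
\left|\ln\frac{\tan\theta_d}{\tan\theta_u}\right|
=\left|\int_{l_1}^{l_2}\!dl\int_{\tau_d}^{\tau_u}\!\frac{d\tau}{(l+\tau)^2}\right|\le\ln\Xi ,
\end{equation}
because enlarging the rectangle increases the integral. The second bound follows from
\begin{equation}
\sin\theta_C=\sin(\theta_u+\theta_d)\,\tanh\left|\frac12\ln\frac{\tan\theta_d}{\tan\theta_u}\right| .
\label{eq:sinC}
\end{equation}

\medskip\noindent\emph{Optimality.} By Eq.~\eqref{eq:b}, the limit $l_1\to\lambda_1$, $l_2\to\lambda_3$ can be taken with any value of $b_1/b_2$. The same holds for $r_i$ and $c_1/c_2$. Choosing these two ratios so that $N_{11}=N_{22}$ and $N_{12}=N_{21}$ saturates Eq.~\eqref{eq:hopf}.

For the angle, $c_2/c_1\to0$ gives $\tau_q\to\tau_q^-$ and $c_1/c_2\to0$ gives $\tau_q\to\tau_q^+$, independently in the two sectors. The ratio $b_1/b_2$ is then chosen so that $\theta_u+\theta_d=\pi/2$ in Eq.~\eqref{eq:sinC}. This completes the proof.

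\subsection{Bounds from the Mass Spread Alone}

Let $\kappa_\Psi$, $\kappa_u$ and $\kappa_d$ be the ratios of the largest to the smallest mass in $\Psi$, $\mathcal U$ and $\mathcal D$. Let $\kappa_R$ be this ratio for $\mathcal U$ and $\mathcal D$ together, and $\kappa$ the ratio for all the dark quarks.

\medskip\noindent{\bf Result 2.} {\it At leading order, for all soft terms and every $m_S$,}
\begin{equation}
x_q\le\tanh\frac{\ln\kappa_\Psi\,\ln\kappa_q}{12+8\kappa^{-2}},\qquad
\sin\theta_C\le\tanh\frac{\ln\kappa_\Psi\,\ln\kappa_R}{4+\kappa^{-2}} .
\label{eq:R2}
\end{equation}
{\it The bounds in the abstract follow, and they are asymptotically sharp as $\kappa\to1$.}

\medskip
The proof expresses $\ln\chi_q$ and $\ln\Xi$ as integrals of a covariance, which is bounded first.

\medskip\noindent\emph{A covariance inequality.} For $\mu_1,\dots,\mu_4\in[M^2,\kappa^2M^2]$ let
\begin{equation}
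Z(\mu_1,\mu_2,\mu_3,\mu_4)=\int_0^\infty\frac{ds}{s}\,\varpi(s),\qquad
\varpi(s)=\frac{s\,w(s)}{\prod_{k=1}^4(s+\mu_k)} .
\end{equation}
Denote averages with the weight $\varpi\,ds/(sZ)$ by $\langle\cdots\rangle$. With $\mu_0=m_S^2$, put
\begin{equation}
A_k=\frac{\mu_k}{s+\mu_k},\qquad C_{jk}=\langle A_jA_k\rangle-\langle A_j\rangle\langle A_k\rangle .
\end{equation}
For distinct $j,k\ge1$, differentiation gives $C_{jk}=\partial^2\ln Z/\partial\ln\mu_j\,\partial\ln\mu_k$.

One has $s\,\partial_s\ln\varpi=\sum_{k=0}^4A_k-2$ and $s\,\partial_sA_j=-A_j(1-A_j)$. Since $\varpi$ vanishes at both ends, the derivatives of $\varpi$ and of $A_j\varpi$ integrate to zero, as in Stein's identity~\cite{Stein}. This gives
\[
\Big\langle\sum_kA_k\Big\rangle=2,\qquad
\Big\langle A_j\Big(\sum_kA_k-2\Big)\Big\rangle=\langle A_j(1-A_j)\rangle ,
\]
and hence
\begin{equation}
C_{jj}+\sum_{k=0}^4C_{jk}=\langle A_j\rangle\big(1-\langle A_j\rangle\big)\le\frac14 .
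\label{eq:stein}
\end{equation}

Two nonincreasing functions of $s$ have nonnegative covariance, so $C_{j0}\ge0$. Put $\epsilon=\kappa^{-2}$. For $j,k\ge1$,
\[
\frac{dA_k}{dA_j}=\frac{\mu_k}{\mu_j}\left(\frac{s+\mu_j}{s+\mu_k}\right)^2\ge\min\Big(\frac{\mu_k}{\mu_j},\frac{\mu_j}{\mu_k}\Big)\ge\epsilon .
\]
Thus $A_k-\epsilon A_j$ is nonincreasing in $s$, and $C_{jk}\ge\epsilon\,C_{jj}$.

For $j=1,2$, Eq.~\eqref{eq:stein} now yields $(2+2\epsilon)C_{jj}+C_{12}\le1/4$. Adding these two inequalities and using $C_{11}+C_{22}\ge2C_{12}$ gives
\begin{equation}
C_{12}\le\frac1{12+8\epsilon}.
\label{eq:C1}
\end{equation}
In the special case $\mu_3=\mu_2$, Eq.~\eqref{eq:stein} yields
\[
(2+\epsilon)C_{11}+2C_{12}\le\tfrac14,\qquad (3+\epsilon)C_{22}+C_{12}\le\tfrac14 .
\]
Multiply these by $3+\epsilon$ and $2+\epsilon$ respectively and add them. Using $C_{11}+C_{22}\ge2C_{12}$ again, one finds $(5+2\epsilon)(4+\epsilon)C_{12}\le(5+2\epsilon)/4$, that is,
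\begin{equation}
C_{12}\le\frac1{16+4\epsilon}\qquad(\mu_3=\mu_2).
\label{eq:C2}
\end{equation}

\medskip\noindent\emph{Mass ratios.} When the arguments of $K$ are eigenvalues, the factors in its numerator cancel against $P_LP_R$. For example, $I_0K(\lambda_3,\rho_3)=Z(\lambda_1,\rho_1,\lambda_2,\rho_2)$. Hence $\chi_q$ is the cross ratio of $Z(l,r,\lambda_2,\rho_2)$ at $l=\lambda_1,\lambda_3$ and $r=\rho_1,\rho_3$. By Eq.~\eqref{eq:C1},
\begin{equation}
\ln\chi_q=\int_{\lambda_1}^{\lambda_3}\frac{dl}{l}\int_{\rho_1}^{\rho_3}\frac{dr}{r}\,C_{12}
\le\frac{4\ln\kappa_\Psi\ln\kappa_q}{12+8\epsilon}.
\end{equation}
Result 1 then gives the first bound.

\medskip\noindent\emph{Cabibbo angle.} Let $\rho_-$ and $\rho_+$ be the smallest and largest of the six eigenvalues of $R_u$ and $R_d$. Let $T(r)$ be the mean of $s$ with the weight $w/[P_L(s+r)^2]$. The numbers $\tau_q^-$ and $\tau_q^+$ are the means of $s$ with the weights
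\[
\frac{w}{P_L\,(s+\rho_1)(s+\rho_2)}\qquad\text{and}\qquad\frac{w}{P_L\,(s+\rho_2)(s+\rho_3)} .
\]
Multiplying a weight by a nondecreasing function cannot lower its mean. Therefore $T(\rho_-)\le\tau_q^-\le\tau_q^+\le T(\rho_+)$, and $\Xi\le\xi\big(T(\rho_-),T(\rho_+)\big)$. Moreover,
\[
\frac{\lambda_3+T(r)}{\lambda_1+T(r)}=\frac{Z(\lambda_1,r,r,\lambda_2)}{Z(\lambda_3,r,r,\lambda_2)} .
\]
The mixed logarithmic derivative of $Z(l,r,r,\lambda_2)$ is $C_{12}+C_{13}=2C_{12}$. By Eq.~\eqref{eq:C2},
\begin{equation}
\ln\Xi\le\int_{\lambda_1}^{\lambda_3}\frac{dl}{l}\int_{\rho_-}^{\rho_+}\frac{dr}{r}\,2C_{12}
\le\frac{2\ln\kappa_\Psi\ln\kappa_R}{4+\epsilon}.
\end{equation}
Result 1 then gives the second bound.

\medskip\noindent\emph{Sharpness.} For $m_S\to0$ and $\kappa\to1$, all the $A_k$ with $k\ge1$ tend to one variable with density $6A(1-A)$ on $[0,1]$. Its variance is $1/20$, so Eqs.~\eqref{eq:C1} and \eqref{eq:C2} become equalities. For $\kappa_\Psi=\kappa_q=\kappa$, the supremum of $x_q$ is then asymptotic to $\frac1{20}\ln^2\kappa$. For $\kappa_\Psi=\kappa$, with the $\mathcal D$ masses clustered at $M$ and the $\mathcal U$ masses at $\kappa M$, the supremum of $\sin\theta_C$ is asymptotic to $\frac15\ln^2\kappa$. Both agree with Eq.~\eqref{eq:R2}, which completes the proof.

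\medskip
Rounded upwards, the bounds in terms of $\kappa$ alone are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\kappa$ & 2 & 3 & 4 & 6\\
\hline
$m_u/m_c,\ m_d/m_s$ & 0.035 & 0.094 & 0.16 & 0.26\\
$|V_{us}|$ & 0.12 & 0.29 & 0.45 & 0.67\\
\hline
\end{tabular}
\end{center}
If the dark quark masses lie within a factor of three, no choice of soft terms can raise $m_d/m_s$ to twice its measured value, or $|V_{us}|$ to $1.3$ times its measured value. This holds even when $T'$ is broken by mixing angles of order one.

The gluino vertex loop of Ref.~\cite{AFH} has the form of Eq.~\eqref{eq:loop} with $w=s/(s+m_{\tilde g}^2)$. This change only replaces the constant $2$ in $s\,\partial_s\ln\varpi$ by $3$, which does not affect Eq.~\eqref{eq:stein}. Result 1 and the inequalities~\eqref{eq:R2} therefore hold for that loop as well, with squark masses in place of dark quark masses.

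\subsection{The CKM Matrix}

Since $N_u$ and $N_d$ are real, the CKM phase must come from the third column of Eq.~\eqref{eq:loop}. Its two light components, divided by $y_t$ or $y_b$, are $\alpha_q\vec n_q$, where
\begin{equation}
(\vec n_q)_i=b_i\int(s+l_{\bar\imath})(s+r_1)(s+r_2)\,d\nu,\qquad
\alpha_u=-\frac{fg_th_u}{16\pi^2y_t},\qquad \alpha_d=-\frac{fg_bh_d}{16\pi^2y_b}.
\end{equation}
The wave function correction of $Q_L$ adds the same vector in both sectors and cancels in the CKM matrix. To first order in the third generation mixing,
\begin{equation}
\begin{pmatrix}V_{ub}\\V_{cb}\end{pmatrix}=
\begin{pmatrix}\cos\theta_u&-\sin\theta_u\\ \sin\theta_u&\cos\theta_u\end{pmatrix}
\big(\alpha_d\vec n_d-\alpha_u\vec n_u\big),\qquad V_{us}=\sin(\theta_d-\theta_u).
\label{eq:ckm}
\end{equation}
Thus $V_{ub}$ and $V_{cb}$ carry a loop factor, as do $m_c/m_t$ and $m_s/m_b$.

The couplings $g_t$ and $g_b$ do not enter the light block. Whenever $\vec n_u$ and $\vec n_d$ are not parallel, Eq.~\eqref{eq:ckm} is an invertible linear system for the complex numbers $\alpha_u$ and $\alpha_d$. It can be solved for any $|V_{ub}|$, $|V_{cb}|$ and phase $\delta$. The masses $m_t,m_b,m_c,m_s$ are set by $y_t,y_b,g_u,g_d$. It remains to show that $x_u$, $x_d$ and $\theta_C$ can take their measured values together.

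Take $m_S\ll M$ and, in units of $M$,
\begin{equation}
\begin{array}{lll}
\Psi: & \text{masses }(1,3,6), & (l_1,l_2)=(3,\ 27),\\
\mathcal U: & \text{masses }(4,5,6), & (r_1,r_2)=(24.1,\ 25.95),\\
\mathcal D: & \text{masses }(1,2,5), & (r_1,r_2)=(3.7,\ 24.735).
\end{array}
\label{eq:bench}
\end{equation}
Eq.~\eqref{eq:b} gives $b=(4.0620,13.2476)$, $c_u=(6.8478,7.1659)$ and $c_d=(0.90565,2.48999)$.

For $m_S=0$ the moments are elementary. By partial fractions, $I_k$ for $k\le3$ is $(-1)^{k+1}$ times the divided difference of $X^{k+1}\ln X$ at the six points $\lambda_a,\rho_a$. The values are
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $I_0$ & $p$ & $\sigma^2$ & $I_3/I_0$\\
\hline
up & $7.50068\times10^{-7}$ & 8.63299 & 125.402 & 13956.4\\
down & $1.74397\times10^{-5}$ & 3.29491 & 21.3487 & 1087.06\\
\hline
\end{tabular}
\end{center}
They give
\begin{align}
N_u&=\begin{pmatrix}0.0283268&0.0282033\\0.0359072&0.0360428\end{pmatrix},&
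\vec n_u&=\begin{pmatrix}0.19290\\0.32924\end{pmatrix},& \theta_u&=38.156^\circ,\\
N_d&=\begin{pmatrix}0.055849&0.041145\\0.041386&0.037612\end{pmatrix},&
\vec n_d&=\begin{pmatrix}0.57909\\0.68308\end{pmatrix},& \theta_d&=51.156^\circ .
\end{align}
The larger singular values of $N_u$ and $N_d$ are $0.0647$ and $0.0890$. The vectors $\vec n_u$ and $\vec n_d$ differ in direction by $9.9^\circ$, and Eq.~\eqref{eq:ckm} is solved by
\begin{equation}
\alpha_u=-0.00034-0.05165\,i,\qquad \alpha_d=0.04657-0.02182\,i .
\end{equation}
Table~\ref{tab:fit} compares the outcome with the data. Its last column shows that, for these masses, $|V_{us}|$ and $m_d/m_s$ lie within a factor of about $2.5$ of the largest values that any soft terms could produce.

\begin{table}[h]
\centering
\caption{The benchmark at leading order. The CKM data are from Ref.~\cite{PDG}, and the mass ratios are formed from the averages of Ref.~\cite{FLAG}. The last column is Result 1 for the masses in Eq.~\eqref{eq:bench}.}
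\label{tab:fit}
\begin{tabular}{|c|c|c|c|}
\hline
 & Model & Data & Supremum\\
\hline\hline
$m_u/m_c$ & 0.00198 & 0.00198(7) & 0.030\\
$m_d/m_s$ & 0.0502 & 0.0501(8) & 0.126\\
$|V_{us}|$ & 0.2250 & 0.2250(7) & 0.403\\
$|V_{cb}|$ & 0.0418 & 0.0418(8) & \\
$|V_{ub}|$ & 0.00373 & 0.00373(9) & \\
$\delta$ & $65.7^\circ$ & $65.7(1.5)^\circ$ & \\
\hline
\end{tabular}
\end{table}

Representative running Yukawa couplings near 10 TeV are $y_t=0.79$, $y_b=0.012$, $y_c=2.8\times10^{-3}$ and $y_s=2.4\times10^{-4}$. They are obtained with the moduli
\begin{equation}
f=h_u=1.9,\quad g_u=1.89,\quad g_t=1.78,\quad h_d=0.25,\quad g_d=0.90,\quad g_b=0.205 .
\end{equation}
The few-percent running of $V_{ub}$ and $V_{cb}$ can be absorbed in $g_t$ and $g_b$. The coupling $f_3$ does not enter at this order.

The benchmark has three limitations.
\begin{itemize}
\item The ratio $y_b/y_t$ is an input. Also, $m_u/m_c$ lies well below its bound because $\sqrt{r_1}$ and $\sqrt{r_2}$ differ by only $4\%$ for $\mathcal U$. This is technically natural. For $r_1=r_2$ one can set $c_1=0$, and a $U(1)$ acting on one $u_R$ and its dark partners then keeps $m_u=0$ to all orders.
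\item Two-loop corrections to the Yukawa matrices have not been computed. Their expansion parameter is about $1.9^2/16\pi^2\simeq0.02$, times multiplicity factors.
\item A coupling $h_u\simeq2$ drives the Higgs quartic coupling negative not far above the dark quark masses, so the benchmark needs further states there.
\end{itemize}

\subsection{Flavor and CP Violation}

The dark $Z_2$ forbids mixing between ordinary and dark quarks, so there are no flavor changing neutral currents at tree level. At one loop, a dimension-six $\Delta F=2$ operator can only come from a box with two $S$ propagators. At zero external momentum each quark line in the box has the form
\[
\overline Q_L\,F\,\gamma\!\cdot\! k\,(k^2-L)^{-1}F^\dagger\,Q_L ,
\]
or its analogue for $u_R$ and $d_R$. This is odd in $k$. Because $S$ is real, every box is accompanied by a crossed box, which has the same color and flavor structure but reverses $k$ on one line. The two cancel for all soft terms and all chiralities.

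This cancellation is known for real scalars~\cite{box}. Here it removes the one-loop meson mixing whose analogue requires PeV masses in Ref.~\cite{AFH}. What remains is suppressed by $v^2/M^2$ or by a second loop.

The one-loop dipole operators of $u,d,s,c$ involve only $f$, $g_q$, $h_q$ and the real matrices $L$ and $R_q$. The phases of these couplings can be removed together by rephasing the fields. In that basis the dipole coefficients and the light mass matrices are both real, so the dark loops generate no light quark electric or chromoelectric dipole moment at leading order. The strong CP problem is not addressed.

Transitions with $\Delta F=1$ do occur. Dimensional analysis puts the correction to the $b\to s\gamma$ amplitude at relative order $(4\pi v/M)^2$, which suggests that $M$ of order 10 TeV is sufficient. This is an estimate, and no global flavor analysis is attempted. Eq.~\eqref{eq:loop} depends only on mass ratios, so $M$ can be raised freely without changing the results above.

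\subsection{Dark Matter}

For $m_S<M$ the scalar $S$ is stable. Well below $M$ it is the usual singlet DM candidate~\cite{singlet}, with a free Higgs portal coupling. That coupling does not enter Eq.~\eqref{eq:loop}, and Result 2 holds for every $m_S$, so the relic density can be adjusted independently of the flavor results. The lepton sector supplies the two further stable particles of Refs.~\cite{MaCobi,Natale}. Their abundances have not been recomputed here.

\subsection{Collider Signatures}

The dark quarks are pair produced through QCD and decay to a quark and $S$, directly or through lighter dark quarks. The signal is jets, or top and bottom quarks, with missing energy. For $M$ near 10 TeV its observation would require a future hadron collider.

Read in reverse, Result 2 constrains the spectrum that such a collider could find. At leading order the measured $|V_{us}|$ and $m_d/m_s$ require
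\begin{equation}
\kappa>2.6,\qquad \ln\kappa_\Psi\,\ln\kappa_R>0.9,\qquad \ln\kappa_\Psi\,\ln\kappa_d>0.58 .
\end{equation}
A more compressed spectrum would exclude the model, whatever its couplings and mixing angles. Once the masses are known, Result 1 gives a stronger test with no free parameter.

\section{Conclusion}

A $T'$ scotogenic model with one Higgs doublet and one real dark scalar in the quark sector was shown to generate four light quark masses and the entire CKM matrix at one loop. The residual $Z_4$, the additional gauge symmetry for quarks and the two-loop extension of Ref.~\cite{Natale} are all unnecessary, and the cobimaximal lepton sector can be kept intact.

The Cabibbo angle and the ratios $m_u/m_c$ and $m_d/m_s$ are controlled by a few moments of a positive measure fixed by the dark masses. This gives their exact suprema over all soft terms for a given spectrum, together with universal bounds quadratic in $\ln\kappa$. Mass hierarchy and flavor alignment, previously obtained by choosing the soft terms or found to be typical in scans, are thus guaranteed at leading order once the dark masses are comparable. An explicit spectrum with $\kappa=6$ reproduces the quark data, and the reality of the dark scalar removes the leading contribution to meson mixing.

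\end{document}
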